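\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{df}[thm]{Definition}
\newtheorem*{theorem-A}{Theorem A}
\newtheorem*{theorem-B}{Theorem B}
\newtheorem*{theorem-C}{Theorem C}
\newtheorem*{theorem-D}{Theorem D}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfe}{\mathbf e}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\calW}{\mathcal W}
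\newcommand{\calS}{\mathcal S}
\newcommand{\Fl}{{\mathcal F\ell}}
\newcommand{\Pol}{\mathcal P\mathit{ol}}
\newcommand{\simto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\title[Boundary levels and the orbit of $\rho$]{Boundary admissible levels, affine Springer fibres and the orbit of $\rho$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shan, Xie and Yan matched the boundary admissible representations of an affine Lie algebra with the $\bbC^\times$-fixed points of an affine Springer fibre, and matched the modular action on their characters with Cherednik's action on a perfect representation. We give short proofs of both theorems and of their consequences for $\calW$-algebras. The proofs come from one fact: if $\lambda$ is principal admissible of level $-h^\vee+h^\vee/u$, then $u(\lambda+\rho)$ is conjugate to $\rho$ under the affine Weyl group.
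\end{abstract}

\maketitle

\section*{Introduction}

Mirror symmetry for four dimensional superconformal theories predicts that simple modules of certain vertex algebras are labelled by torus fixed points in moduli spaces of Higgs bundles. Fredrickson and Neitzke \cite{FN} found such a labelling for principal $\calW$-algebras of type $A$. Shan, Xie and Yan \cite{SXY} obtained one for all affine Lie algebras by using affine Springer fibres, and related it to double affine Hecke algebras (DAHA). The purpose of this paper is to give simpler proofs of their four theorems.

Let $\frakg$ be an affine Kac--Moody algebra, twisted or not, with Langlands dual $\frakg^\vee$. Write $W$ for its Weyl group, $\epsilon$ for the sign character of $W$, $h^\vee$ for the dual Coxeter number and $r^\vee$ for the tier number of $\frakg^\vee$. Throughout we fix a \emph{boundary principal admissible level}
\[
k+h^\vee=\frac{h^\vee}{u},\qquad u\in\bbZ_{\geqslant1},\quad (u,h^\vee)=(u,r^\vee)=1 .
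\]
Let $\Adm_k$ be the set of principal admissible weights of level $k$. Let $\Fl^\circ_\gamma$ be the neutral component of the affine Springer fibre of the homogeneous element $\gamma\in\frakg^\vee$ defined in \eqref{eq:gamma}. Its $\bbC^\times$-fixed points form a subset of $W$.

\begin{theorem-A}[Theorem \ref{thm:A}]
The assignment $w\mapsto w^{-1}.(k\varpi_0)$ is a bijection $\Fl_\gamma^{\circ,\bbC^\times}\simto\Adm_k$.
\end{theorem-A}

Suppose next that $\frakg$ is untwisted. Let $\bbV$ be the span of the normalized characters $\ch_\lambda$, $\lambda\in\Adm_k$. Let $\bfV$ be Cherednik's perfect representation of the DAHA for $\kappa=-u/h^\vee$, specialised at $q=\exp(2\pi i/\kappa)$. It has a basis of characteristic functions $\chi_\lambda$, $\lambda\in\Adm_k$, and a projective action of the modular group.

\begin{theorem-B}[Theorem \ref{thm:B}]
The projective action on $\bfV$ lifts to an action of $SL(2,\bbZ)$ for which the isomorphism
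\[
\psi:\bbV\simto\bfV,\qquad \ch_\lambda\mapsto\epsilon(w)\chi_\lambda\quad\text{for }\lambda=w^{-1}.(k\varpi_0),\ w\in\Fl_\gamma^{\circ,\bbC^\times},
\]
is equivariant.
\end{theorem-B}

Finally, let $f$ be a nilpotent element of the finite part $\bar\frakg$ which is regular in a Levi subalgebra and has a good even grading. It determines an affine Spaltenstein variety $\Fl^{f,\circ}_\gamma$ and an anti-symmetrizer $\bfe_f$. Let $\Irr(\calW_k(\bar\frakg,f))$ be the set of simple modules obtained by Drinfeld--Sokolov reduction from admissible modules, and let $\bbV_f$ be their complexified Grothendieck group. As in \cite{SXY}, the last two results depend on Conjecture \ref{conj}, which describes this reduction.

\begin{theorem-C}[Theorem \ref{thm:C}]
If Conjecture \ref{conj} holds, the map of Theorem A induces a bijection $(\Fl_\gamma^{f,\circ})^{\bbC^\times}\simto\Irr(\calW_k(\bar\frakg,f))$.
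\end{theorem-C}

\begin{theorem-D}[Theorem \ref{thm:D}]
If Conjecture \ref{conj} holds, the action of $SL(2,\bbZ)$ on $\bbV$ descends along the reduction to $\bbV_f$, and $\psi$ induces an equivariant isomorphism $\bbV_f\simto\bfe_f\bfV$.
\end{theorem-D}

The proof of Theorem A in \cite{SXY} starts from the Kac--Wakimoto classification, which parametrises $\Adm_k$ redundantly by a subset of the extended affine Weyl group. It removes the redundancy by studying the connected components of the affine Springer fibre. Theorem B is proved there by comparing the $S$-matrix of \cite{KW89} with specialised values of nonsymmetric Macdonald polynomials.

We use instead the fact that the regular integral weights of level $h^\vee$ form the single free orbit $W\rho$. The definition of admissibility shows that $u(\lambda+\rho)$ is such a weight, and Theorem A follows. The same fact shows that the signed sum of all the characters is $\pm A(v/u)/A(v)$, where $A$ is the Weyl--Kac denominator. Up to a constant, this is the $S$-transform of the vacuum character. Translations by the coroot lattice then determine $S$ on both $\bbV$ and $\bfV$, which gives Theorem B.

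Thus we need neither the classification of admissible weights nor their $S$-matrix; both are recovered along the way. Macdonald polynomials and the components of the Springer fibre are not needed either, and no result of \cite{SXY} is used. Apart from standard structure theory and Cherednik's construction of $\bfV$, we quote two results: the Kac--Wakimoto character formula and the modularity of $A$.

Several ingredients have earlier sources. The fact about $W\rho$ is classical. For split loop groups, the relation between the fixed points, a dilated alcove and the coroot lattice modulo $u$ goes back to Fan \cite{F} and Sommers \cite{S}. Lemma \ref{lem:cosets} and the element $w_u$ below are versions of their constructions; see also Thiel \cite{T}. The expression of the vacuum character as a ratio of two denominators is due to Kac and Wakimoto \cite{KW89,KW17}. That spectral flow permutes admissible characters up to sign is well known; see \cite{R} for an example. The idea of studying a perfect representation at a root of unity through a finite Heisenberg group is Cherednik's \cite{Ch04}.

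\section{Admissible modules and fixed points}

\subsection{Notation}
We number the simple coroots $\Pi^\vee=\{\alpha_0^\vee,\dots,\alpha^\vee_\ell\}$ as in \cite{Kac}. The canonical central element is $c=\sum a_i^\vee\alpha_i^\vee$, with $a_0^\vee=1$ and $\sum a_i^\vee=h^\vee$. Let $Q^\vee$ and $\bar\frakh$ be the spans of $\alpha_1^\vee,\dots,\alpha_\ell^\vee$ over $\bbZ$ and $\bbC$, and put $\frakh'=\bar\frakh\oplus\bbC c$. A \emph{weight} is a linear form $\mu$ on $\frakh'$, so highest weights are taken modulo the null root. Its level is $\langle\mu,c\rangle$, and $\bar\mu$ is its restriction to $\bar\frakh$. The fundamental weights are $\varpi_i$, their sum is $\rho$, and $w.\lambda=w(\lambda+\rho)-\rho$.

Let $\Phi^\vee=\Phi^\vee_+\sqcup\Phi^\vee_-$ be the set of real coroots of $\frakg$, that is, of real roots of $\frakg^\vee$. We use two standard facts \cite[Propositions 6.3, 3.12 and 5.8]{Kac}.
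\begin{itemize}
\item[(R1)] Every real coroot has the form $\beta+nc$ with $\beta\in Q^\vee$ and $n\in\bbZ$. Finitely many $\beta$ occur. For each of them, $n$ ranges over $\bbZ$, over $r^\vee\bbZ$, or over $1+2\bbZ$. The last case arises only in type $A^{(2)}_{2\ell}$, where $r^\vee=2$.
\item[(R2)] If a real weight $\mu$ has positive level and vanishes on no real coroot, there is a unique $w\in W$ such that $w^{-1}\mu$ is positive on $\Pi^\vee$.
\end{itemize}

\subsection{Principal admissible weights}
For a weight $\lambda$, put $\Phi_\lambda^\vee=\{\alpha\in\Phi^\vee\mid\langle\lambda+\rho,\alpha\rangle\in\bbZ\}$.

\begin{df}[\cite{KW89}]\label{df:adm}
The set $\Adm_k$ consists of the weights $\lambda$ of level $k$ such that
\begin{enumerate}
\item $\langle\lambda+\rho,\alpha\rangle\notin\bbZ_{\leqslant0}$ for all $\alpha\in\Phi^\vee_+$;
\item some linear automorphism of $\frakh'$ maps $\Phi^\vee$ onto $\Phi^\vee_\lambda$.
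\end{enumerate}
\end{df}

Let $D$ be the automorphism of $\frakh'$ which fixes $\bar\frakh$ pointwise and sends $c$ to $uc$. Put
\[
\xi=k\varpi_0+\rho,\qquad \Pi_u^\vee=D\Pi^\vee=\{(u-1)c+\alpha_0^\vee,\alpha_1^\vee,\dots,\alpha_\ell^\vee\}.
\]
The weight $\xi$ agrees with $\rho$ on $\bar\frakh$ and has level $h^\vee/u$. Hence $\xi\circ D=\rho$.

\begin{lemma}\label{lem:key}
\begin{itemize}
\item[(a)] A weight of level $h^\vee$ whose values on $\Phi^\vee$ are nonzero integers equals $w\rho$ for a unique $w\in W$.
\item[(b)] We have $\Phi^\vee_{k\varpi_0}=D\Phi^\vee$, and $u\xi=w_u\rho$ for a unique $w_u\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (R2), a unique translate of the weight takes values $m_i\geqslant1$ on the $\alpha_i^\vee$. Its level is $\sum a_i^\vee m_i=\sum a_i^\vee$, so every $m_i$ is $1$.

(b) The number $\langle\xi,\beta+nc\rangle=\langle\rho,\beta\rangle+nh^\vee/u$ lies in $\frac1u\bbZ$. Since $(u,h^\vee)=1$, it is an integer exactly when $u\mid n$. Since $(u,r^\vee)=1$, (R1) shows that the coroots with $u\mid n$ form the set $D\Phi^\vee$. On this set $\xi$ does not vanish, because $\xi\circ D=\rho$. So (a) applies to $u\xi$.
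\end{proof}

In particular $W\xi=\frac1uW\rho$, and $W$ acts freely on this orbit. Put
\[
W^u=\{x\in W\mid x(\Pi^\vee_u)\subset\Phi_+^\vee\}.
\]

\begin{prop}\label{prop:adm}
The map $x\mapsto x.(k\varpi_0)$ is a bijection $W^u\simto\Adm_k$.
\end{prop}

\begin{proof}
Let $x\in W$ and $\lambda=x.(k\varpi_0)$. By Lemma \ref{lem:key}(b),
\begin{equation}\label{eq:int}
\Phi_\lambda^\vee=xD\Phi^\vee,\qquad\langle\lambda+\rho,xD\alpha\rangle=\langle\rho,\alpha\rangle .
\end{equation}
So condition (2) always holds. Condition (1) holds if and only if $xD\Phi^\vee_+\subset\Phi^\vee_+$, that is, if and only if $x\in W^u$. As the orbit $W\xi$ is free, it remains to show that $\lambda+\rho\in W\xi$ for every $\lambda\in\Adm_k$.

By (R1), $\Phi^\vee$ lies on finitely many affine lines parallel to $c$, and these are the only lines containing infinitely many real coroots. The automorphism in (2) therefore permutes them, so each of them meets $\Phi_\lambda^\vee$. Thus $\Phi^\vee\subset\Phi^\vee_\lambda+\bbZ c$, and $u(\lambda+\rho)$ takes integer values on $\Phi^\vee$. These values are nonzero by (1), and the level is $h^\vee$. Lemma \ref{lem:key} gives $\lambda+\rho\in\frac1uW\rho=W\xi$.
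\end{proof}

\begin{rk}\label{rk:ext}
The computation \eqref{eq:int} is equally valid for $x$ in the extended affine Weyl group $\tilde W$. Together with the proposition, it gives
\[
\Adm_k=\{x.(k\varpi_0)\mid x\in\tilde W,\ x(\Pi_u^\vee)\subset\Phi^\vee_+\}.
\]
This is the Kac--Wakimoto description of $\Adm_k$, which is the starting point of \cite{SXY}.
\end{rk}

\subsection{The affine Springer fibre}
Let $G^\vee$ be the adjoint Kac--Moody group of $\frakg^\vee$, with Iwahori subgroup $I^\vee$ and maximal torus $T^\vee$. The neutral component $\Fl^\circ$ of $G^\vee/I^\vee$ is the disjoint union of the Bruhat cells $I^\vee wI^\vee/I^\vee$, $w\in W$. Each cell is $T^\vee$-equivariantly isomorphic to a finite sum of real root spaces, with origin $wI^\vee$. The same holds for partial flag varieties \cite[Chapters 6 and 7]{Ku}.

Choose nonzero root vectors $e_\alpha\in\frakg^\vee$, and put
\begin{equation}\label{eq:gamma}
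\gamma=\sum_{\alpha\in\Pi_u^\vee}e_\alpha,\qquad
\Fl_\gamma^\circ=\{gI^\vee\in\Fl^\circ\mid\Ad_{g^{-1}}(\gamma)\in\Lie I^\vee\}.
\end{equation}
The group $\bbC^\times$ acts through the cocharacter $t\mapsto(t^{u\bar\rho},t^{h^\vee})$ of $T^\vee$, whose second entry is the loop rotation. Its weight on $e_\alpha$ is $\langle u\xi,\alpha\rangle$. It therefore rescales $\gamma$ and preserves $\Fl^\circ_\gamma$.

\begin{thm}\label{thm:A}
The assignment $w\mapsto w^{-1}.(k\varpi_0)$ is a bijection $\Fl_\gamma^{\circ,\bbC^\times}\simto\Adm_k$.
\end{thm}

\begin{proof}
The weight $u\xi=w_u\rho$ vanishes on no real coroot, so the only fixed point in a Bruhat cell is its origin $wI^\vee$. The element $\Ad_{w^{-1}}(\gamma)$ is a sum of nonzero root vectors for the roots in $w^{-1}(\Pi^\vee_u)$. Hence $wI^\vee\in\Fl_\gamma^\circ$ if and only if $w^{-1}\in W^u$. Apply Proposition \ref{prop:adm}.
\end{proof}

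\begin{rk}
The theorem is unchanged if ``neutral component'' is read as the connected component of the base point. Indeed, let $w\ne1$ be a fixed point and choose $i$ with $w\alpha_i^\vee\in\Phi_-^\vee$. Then $\alpha_i^\vee\notin w^{-1}(\Pi_u^\vee)$, so $\Ad_{w^{-1}}(\gamma)$ lies in the pro-nilpotent radical of $\Lie P_i^\vee$, where $P_i^\vee$ is the $i$-th minimal parahoric subgroup. The line $wP_i^\vee/I^\vee$ thus lies in $\Fl^\circ_\gamma$ and joins $w$ to the shorter element $ws_i$.
\end{rk}

\section{Modularity}

From now on $\frakg$ is untwisted. We identify $\bar\frakh$ with its dual by the normalized invariant form, for which $Q^\vee$ is an even lattice. Then $W=\bar W\ltimes t_{Q^\vee}$, where $\bar W$ is the finite Weyl group and $t_a(h)=h-(h,a)c$ on $\frakh'$. We have $\epsilon(t_a)=1$ for $a\in Q^\vee$. If $\mu$ has level $p$, then $t_a\mu$ has finite part $\bar\mu+pa$. Put
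\[
\zeta=e^{-2\pi ih^\vee/u},\qquad \calS=Q^\vee/uQ^\vee,\qquad W_u=DWD^{-1}=\bar W\ltimes t_{uQ^\vee}.
\]
The group $W_u$ is generated by the reflections in $D\Phi^\vee$. Its left cosets in $W$ are the sets $t_bW_u$, $b\in\calS$.

\begin{lemma}\label{lem:cosets}
The coset $t_bW_u$ contains exactly one element $x_b$ of $W^u$. For all $w\in t_bW_u$ and $a\in Q^\vee$ we have $e^{-2\pi i(a,\overline{w\xi})}=\zeta^{(a,b)}$.
\end{lemma}

\begin{proof}
For $x,y\in W$, the element $xDyD^{-1}$ lies in $W^u$ if and only if $y^{-1}(\rho\circ xD)$ is positive on $\Pi^\vee$. By (R2), this holds for exactly one $y$. For the second claim, note that $\overline{w\xi}\in\bar W\bar\rho+\frac{h^\vee}{u}(b+uQ^\vee)$.
\end{proof}

Thus $\Adm_k$ consists of the distinct weights $\lambda_b=x_b.(k\varpi_0)$, $b\in\calS$.

\subsection{Modularity of characters}
We consider meromorphic functions of $(z,\tau,s)$, where $z\in\bar\frakh$, $\operatorname{Im}\tau>0$ and $s\in\bbC$. The group $SL(2,\bbZ)$ acts on them on the right. Its generators $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\tau_+=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ act by
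\[
(\bbS F)(z,\tau,s)=F\Big(\frac z\tau,-\frac1\tau,s-\frac{|z|^2}{2\tau}\Big),\qquad(\bbT F)(z,\tau,s)=F(z,\tau+1,s),
\]
where $|z|^2=(z,z)$. The group $\bar W$ acts through the variable $z$ and commutes with $\bbS$ and $\bbT$. For $a\in Q^\vee$ define
\begin{align*}
(X_aF)(z,\tau,s)&=F(z-a,\tau,s),\\
(Y_aF)(z,\tau,s)&=F\big(z+\tau a,\tau,s+(z,a)+\tfrac12\tau|a|^2\big).
\end{align*}
Both $\bbS Y_aF$ and $X_a\bbS F$ are equal to $F\big(\frac{z-a}\tau,-\frac1\tau,s-\frac{|z-a|^2}{2\tau}\big)$. So
\begin{equation}\label{eq:SY}
\bbS Y_a=X_a\bbS .
\end{equation}

For a weight $\mu$ of level $p>0$, put
\[
e_\mu(z,\tau,s)=\exp2\pi i\Big(ps+(\bar\mu,z)+\frac{|\bar\mu|^2}{2p}\tau\Big).
\]
Then $X_ae_\mu=e^{-2\pi i(a,\bar\mu)}e_\mu$, $Y_ae_\mu=e_{t_a\mu}$, and $ye_\mu=e_{y\mu}$ for $y\in\bar W$. The Weyl--Kac denominator is $A=\sum_{w\in W}\epsilon(w)e_{w\rho}$. It is fixed by $X_a$ and $Y_a$, and $yA=\epsilon(y)A$.

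Let $L(\lambda)$ be the simple module of highest weight $\lambda\in\Adm_k$, on whose highest weight vector the derivation $d$ acts by zero. Its normalized character is
\[
\ch_\lambda=e^{2\pi i\tau m_\lambda}\Tr_{L(\lambda)}e^{2\pi i(z+sc-\tau d)},\qquad m_\lambda=\frac{u|\bar\lambda+\bar\rho|^2-|\bar\rho|^2}{2h^\vee}.
\]
Here are the two results that we quote. The character formula \cite[Theorem 1]{KW88}, \cite[Theorem 3.1]{KW89} states that
\begin{equation}\label{eq:KW}
\ch_\lambda=A^{-1}\sum_{w\in W(\lambda)}\epsilon(w)e_{w(\lambda+\rho)},
\end{equation}
where $W(\lambda)$ is generated by the reflections in $\Phi^\vee_\lambda$. By \cite[Lemma 13.8]{Kac}, there is a constant $C\neq0$ such that
\begin{equation}\label{eq:den}
\bbS A=C(-i\tau)^{\ell/2}A .
\end{equation}

Put $F_b=\epsilon(x_b)\ch_{\lambda_b}$. By \eqref{eq:int} we have $W(\lambda_b)=x_bW_ux_b^{-1}$, so \eqref{eq:KW} becomes
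\begin{equation}\label{eq:F}
F_b=A^{-1}\sum_{w\in t_bW_u}\epsilon(w)e_{w\xi}.
\end{equation}
Since the orbit $W\xi$ is free, the $AF_b$ are nonzero Fourier series in $z$ with disjoint sets of frequencies. Hence the $F_b$ form a basis of the span $\bbV$ of the characters. From \eqref{eq:F} and Lemma \ref{lem:cosets} we read off
\begin{equation}\label{eq:HF}
X_aF_b=\zeta^{(a,b)}F_b,\qquad Y_aF_b=F_{a+b},\qquad yF_b=F_{yb}\quad(y\in\bar W).
\end{equation}

\begin{prop}\label{prop:S}
The space $\bbV$ is stable under $SL(2,\bbZ)$, and
\[
\bbT\ch_\lambda=e^{2\pi im_\lambda}\ch_\lambda,\qquad\bbS F_b=\epsilon(w_u)\,u^{-\ell/2}\sum_{b'\in\calS}\zeta^{(b,b')}F_{b'} .
\]
\end{prop}

\begin{proof}
The first formula holds because $d$ has integer eigenvalues on $L(\lambda)$.

For $a\in Q^\vee$ and $y\in\bar W$, the weights $t_{ua}y\xi$ and $t_ay\rho$ have the same finite part, and their levels are $h^\vee/u$ and $h^\vee$. So \eqref{eq:F} gives
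\[
AF_0=A(z,u\tau,s/u).
\]
On the other hand, $\xi=\frac1uw_u\rho$ and $e_{\mu/u}(z,\tau,s)=e_\mu(z/u,\tau/u,s/u)$. Summing \eqref{eq:F} over all cosets therefore gives
\[
A\sum_{b\in\calS}F_b=\sum_{w\in W}\epsilon(w)e_{w\xi}=\epsilon(w_u)A(z/u,\tau/u,s/u).
\]
The transform under $\bbS$ of $A(z,u\tau,s/u)$ is $(\bbS A)(z/u,\tau/u,s/u)$. Applying \eqref{eq:den} to numerator and denominator, we get
\[
\bbS F_0=u^{-\ell/2}\,\frac{A(z/u,\tau/u,s/u)}{A(z,\tau,s)}=\epsilon(w_u)u^{-\ell/2}\sum_{b'\in\calS}F_{b'} .
\]
Finally $\bbS F_b=\bbS Y_bF_0=X_b\bbS F_0$, by \eqref{eq:SY} and \eqref{eq:HF}.
\end{proof}

\subsection{The perfect representation}\label{ss:V}
Let $\bfH$ be the DAHA of the finite coroot system, with weight lattice $P^\vee$ and equal parameters $t=q^\kappa$, where $\kappa=-u/h^\vee$. It contains elements $T_0,\dots,T_\ell$, and $X_a,Y_a$ for $a\in P^\vee$. We recall from \cite[Chapter 3]{Ch} the objects that appear in Theorem B, with the conventions of \cite[Section 2.4]{SXY}.

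\emph{The polynomial representation} $\Pol$ has basis $X_a$, $a\in P^\vee$. Write $X_{a+nc}=q^nX_a$, and let $W$ act by $wX_h=X_{wh}$. The elements $X_a$ of $\bfH$ act by multiplication, and
\begin{equation}\label{eq:DL}
T_i=t^{1/2}s_i+(t^{1/2}-t^{-1/2})(X_{\alpha_i^\vee}-1)^{-1}(s_i-1).
\end{equation}
We have $Y_aY_{a'}=Y_{a+a'}$, and $Y_a=T_{t_a}$ for dominant $a$.

\emph{The perfect representation} \cite[Theorem 3.10.6]{Ch} is the space of functions on a finite set of points $q^{b_\sharp}$. The evaluation map $\ev$, which sends $X_a$ to the function $q^{(a,b_\sharp)}$, is a homomorphism of $\bfH$-modules from $\Pol$ to this space. To describe the points, let $b\in P^\vee$, let $\pi_b=t_bu_b^{-1}$ be the element of $t_b\bar W$ which keeps $\alpha_1^\vee,\dots,\alpha_\ell^\vee$ positive, and put $b_\sharp=b-\kappa u_b^{-1}\bar\rho$. The $b$ that occur are those for which
\[
\pi_b(uc-\theta^\vee)=-u_b^{-1}\theta^\vee+\big(u+(\theta^\vee,u_bb)\big)c
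\]
is positive, where $\theta^\vee=c-\alpha_0^\vee$. In other words, $\pi_b(\Pi_u^\vee)\subset\Phi_+^\vee$. For $\lambda=\pi_b.(k\varpi_0)$ we have $b_\sharp=-\kappa(\bar\lambda+\bar\rho)$. By Remark \ref{rk:ext}, the points are thus the $q^{\lambda_\sharp}$, where
\[
\lambda_\sharp=-\kappa(\bar\lambda+\bar\rho),\qquad\lambda\in\Adm_k .
\]
We write $\chi_\lambda$ for their characteristic functions.

\emph{The projective action} of the modular group is taken on the right. The generator $\tau_+$ acts by the inverse Gaussian $\bfT\chi_\lambda=q^{-|\lambda_\sharp|^2/2}\chi_\lambda$. The generator $\sigma$ acts by an invertible operator $\bfS$ which induces Cherednik's Fourier automorphism of $\bfH$ \cite[Section 3.2.2]{Ch}. This means in particular that
\begin{equation}\label{eq:Fourier}
\bfS X_a\bfS^{-1}=Y_a^{-1},\qquad\bfS Y_a\bfS^{-1}=T_{w_0}^{-1}X_{w_0a}T_{w_0},
\end{equation}
where $w_0$ is the longest element of $\bar W$.

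The module $\bfV$ and its projective action are obtained by the specialisation $q^x=e^{2\pi ix/\kappa}$ \cite[Theorem 3.11.1]{Ch}. Then $q=\zeta$ and $t=1$, and the elements $t^{-1/2}T_i$, $1\leqslant i\leqslant\ell$, define an action of $\bar W$. We abbreviate $\chi_b=\chi_{\lambda_b}$ for $b\in\calS$.

\begin{lemma}\label{lem:V}
For $a\in Q^\vee$, $b\in\calS$ and $y\in\bar W$ we have
\[
X_a\chi_b=\zeta^{(a,b)}\chi_b,\qquad Y_a\chi_b=\chi_{a+b},\qquad y\chi_b=\chi_{yb}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cosets}, the image of $X_{a'}$ under $\ev$ is $v_{a'}=\sum_b\zeta^{(a',b)}\chi_b$ for $a'\in Q^\vee$. These vectors span $\bfV$, because the matrix $(\zeta^{(b,b')})$ is invertible by Proposition \ref{prop:S}. At $t=1$, formula \eqref{eq:DL} reads $T_i=t^{1/2}s_i$. Since $t_a$ has even length, $Y_a$ acts on $\Pol$ as $t_a$. Hence
\[
X_av_{a'}=v_{a+a'},\qquad Y_av_{a'}=\zeta^{-(a,a')}v_{a'},\qquad yv_{a'}=v_{ya'} .
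\]
The three formulas of the lemma define operators with the same effect on the $v_{a'}$.
\end{proof}

\subsection{Comparison of the two actions}

\begin{thm}\label{thm:B}
The isomorphism $\psi:\bbV\simto\bfV$, $F_b\mapsto\chi_b$, is $\bar W$-equivariant and carries $\bbS$, $\bbT$ to nonzero multiples of $\bfS$, $\bfT$. Consequently the projective action on $\bfV$ lifts to an action of $SL(2,\bbZ)$ for which $\psi$ is equivariant.
\end{thm}

\begin{proof}
Equivariance under $\bar W$ follows from \eqref{eq:HF} and Lemma \ref{lem:V}. The eigenvalue of $\bfT$ on $\chi_\lambda$ is $e^{-\pi i\kappa|\bar\lambda+\bar\rho|^2}=e^{\pi i|\bar\rho|^2/h^\vee}e^{2\pi im_\lambda}$. So $\bfT$ is proportional to $\psi\bbT\psi^{-1}$.

For $a\in Q^\vee$ and $t=1$, the relations \eqref{eq:Fourier} become $\bfS X_a=Y_a^{-1}\bfS$ and $\bfS Y_a=X_a\bfS$. Every $X_a$ fixes $\chi_0$, so every $Y_a$ fixes $\bfS\chi_0$. Hence $\bfS\chi_0=C'\sum_{b'}\chi_{b'}$ for some $C'\ne0$, and
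\[
\bfS\chi_b=\bfS Y_b\chi_0=X_b\bfS\chi_0=C'\sum_{b'\in\calS}\zeta^{(b,b')}\chi_{b'} .
\]
By Proposition \ref{prop:S}, $\bfS$ is proportional to $\psi\bbS\psi^{-1}$. The required lift is the action on $\bbV$ transported by $\psi$.
\end{proof}

\begin{rk}
In \cite{SXY} the isomorphism is written with the sign $\epsilon(u_b)$, where $b\in P^\vee$ is a label of $\lambda$ as in Section \ref{ss:V}. That sign depends on the label. For the label in $Q^\vee$, which is the one supplied by Theorem A, it equals our sign $\epsilon(x_b)$.
\end{rk}

\section{\texorpdfstring{$\calW$}{W}-algebras}

\subsection{Representations}
Let $f\in\bar\frakg$ be a nilpotent element with a good even grading, which is regular in a standard Levi subalgebra. Let $\bar\Phi^\vee_f$ and $W_f$ be the coroot system and the Weyl group of this Levi subalgebra. Let $\Psi^-_f$ be the minus Drinfeld--Sokolov reduction, which sends the modules $L(\lambda)$, $\lambda\in\Adm_k$, to modules over $\calW_k(\bar\frakg,f)$ \cite{KRW}. Put
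\[
\Adm_{k,f}=\{\lambda\in\Adm_k\mid\Phi^\vee_\lambda\cap\bar\Phi^\vee_f=\emptyset\}.
\]
The following is the hypothesis made in \cite[Section 3.1]{SXY}, where it is attributed to Kac--Roan--Wakimoto and Arakawa.

\begin{conj}\label{conj}
The functor $\Psi^-_f$ is exact. For $\lambda\in\Adm_k$, the module $\Psi_f^-(L(\lambda))$ is simple if $\lambda\in\Adm_{k,f}$ and is zero otherwise. Two of these simple modules are isomorphic if and only if their weights are conjugate under the dot action of $W_f$.
\end{conj}

The set $\Irr(\calW_k(\bar\frakg,f))$ consists of the isomorphism classes of these simple modules.

\begin{lemma}\label{lem:f}
For $x\in W$, we have $x.(k\varpi_0)\in\Adm_{k,f}$ if and only if $x(\Pi^\vee_u)\subset\Phi_+^\vee\setminus\bar\Phi^\vee_f$. The set $\Adm_{k,f}$ is a union of free $W_f$-orbits.
\end{lemma}

\begin{proof}
Let $\varpi_f$ be the sum of the $\varpi_i$, $0\leqslant i\leqslant\ell$, with $\alpha_i^\vee\notin\bar\Phi_f^\vee$. Then $\Phi_+^\vee\setminus\bar\Phi^\vee_f$ is the set of real coroots on which $\varpi_f$ is positive. So it contains $x(\Pi_u^\vee)$ if and only if it contains $xD\Phi_+^\vee$, and the first claim follows from \eqref{eq:int}. The second follows because $W_f$ fixes $\varpi_f$ and acts freely on $W\xi$.
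\end{proof}

\subsection{The affine Spaltenstein variety}
Let $P_f^\vee\supset I^\vee$ be the parahoric subgroup whose Levi factor has root system $\bar\Phi_f^\vee$. The variety $\Fl_\gamma^{f,\circ}$ consists of the points $gP^\vee_f$ in the neutral component of $G^\vee/P_f^\vee$ such that $\Ad_{g^{-1}}(\gamma)$ lies in the pro-nilpotent radical of $\Lie P_f^\vee$.

\begin{thm}\label{thm:C}
If Conjecture \ref{conj} holds, then $wP_f^\vee\mapsto\Psi^-_f\big(L(w^{-1}.(k\varpi_0))\big)$ is a bijection $(\Fl_\gamma^{f,\circ})^{\bbC^\times}\simto\Irr(\calW_k(\bar\frakg,f))$.
\end{thm}

\begin{proof}
The real roots of the radical form the set $\Phi_+^\vee\setminus\bar\Phi^\vee_f$. As in Theorem \ref{thm:A}, the fixed points are therefore the cosets $wW_f\subset W$ with $w^{-1}(\Pi^\vee_u)\subset\Phi_+^\vee\setminus\bar\Phi^\vee_f$. By Proposition \ref{prop:adm} and Lemma \ref{lem:f}, they correspond bijectively to the $W_f$-orbits in $\Adm_{k,f}$. By the conjecture, these orbits label the simple modules.
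\end{proof}

\subsection{Modularity}
Put $\bfe_f=\sum_{y\in W_f}\epsilon(y)y$. As in \cite[Section 3.4]{SXY}, we regard $\bbV_f$ as the complexified Grothendieck group with basis $\Irr(\calW_k(\bar\frakg,f))$. Reduction defines a surjection $\Psi_f^-:\bbV\to\bbV_f$. The modular action on $\bbV_f$ is the one that commutes with this map, and its existence is part of the next statement.

\begin{thm}\label{thm:D}
Assume Conjecture \ref{conj}. The action of $SL(2,\bbZ)$ on $\bbV$ descends to $\bbV_f$, and $\Psi^-_f(F)\mapsto\bfe_f\psi(F)$ is an equivariant isomorphism $\bbV_f\simto\bfe_f\bfV$.
\end{thm}

\begin{proof}
We compute $\bfe_f\ch_\lambda$ for $\lambda=\lambda_b$, using \eqref{eq:HF}.

Suppose that $\Phi^\vee_\lambda$ meets $\bar\Phi_f^\vee$. Then some reflection $y\in W_f$ lies in $W(\lambda)=x_bW_ux_b^{-1}$. It fixes the coset $x_bW_u$, so $y\ch_\lambda=\ch_\lambda$ and $\bfe_f\ch_\lambda=0$.

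Suppose instead that $\lambda\in\Adm_{k,f}$. For $y\in W_f$, Lemma \ref{lem:f} gives $yx_b\in W^u$, so $yx_b=x_{yb}$. Hence $y\ch_\lambda=\epsilon(y)\ch_{y.\lambda}$ and
\[
\bfe_f\ch_\lambda=\sum_{y\in W_f}\ch_{y.\lambda}.
\]
These sums depend only on the orbit of $\lambda$, and they are linearly independent for distinct orbits.

Comparing with Conjecture \ref{conj}, we see that $\bfe_f$ and $\Psi^-_f$ have the same kernel in $\bbV$. Since $\bfe_f$ commutes with $SL(2,\bbZ)$, the action descends to $\bbV_f$, and $\Psi^-_f(F)\mapsto\bfe_fF$ is an equivariant isomorphism $\bbV_f\simto\bfe_f\bbV$. By Theorem \ref{thm:B}, $\psi$ maps $\bfe_f\bbV$ equivariantly onto $\bfe_f\bfV$.
\end{proof}

\begin{thebibliography}{KW89}

\bibitem[Ch04]{Ch04} I. Cherednik, \emph{Diagonal coinvariants and double affine Hecke algebras}, Int. Math. Res. Not. (2004), no. 16, 769--791.

\bibitem[Ch05]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

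\bibitem[F]{F} C. K. Fan, \emph{Euler characteristic of certain affine flag varieties}, Transform. Groups 1 (1996), 35--39.

\bibitem[FN]{FN} L. Fredrickson and A. Neitzke, \emph{From $S^1$-fixed points to $\calW$-algebra representations}, arXiv:1709.06142.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KRW]{KRW} V. G. Kac, S.-S. Roan and M. Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003), 307--342.

\bibitem[KW88]{KW88} V. G. Kac and M. Wakimoto, \emph{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Nat. Acad. Sci. U.S.A. 85 (1988), 4956--4960.

\bibitem[KW89]{KW89} V. G. Kac and M. Wakimoto, \emph{Classification of modular invariant representations of affine algebras}, in: Infinite dimensional Lie algebras and groups, Adv. Ser. Math. Phys. 7, World Scientific, 1989, 138--177.

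\bibitem[KW17]{KW17} V. G. Kac and M. Wakimoto, \emph{A remark on boundary level admissible representations}, C. R. Math. Acad. Sci. Paris 355 (2017), 128--132.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[R]{R} D. Ridout, \emph{$\widehat{\mathfrak{sl}}(2)_{-1/2}$: a case study}, arXiv:0810.3532.

\bibitem[SXY]{SXY} P. Shan, D. Xie and W. Yan, \emph{Modularity for $\calW$-algebras and affine Springer fibres}, arXiv:2404.00760.

\bibitem[S]{S} E. Sommers, \emph{A family of affine Weyl group representations}, Transform. Groups 2 (1997), 375--390.

\bibitem[T]{T} M. Thiel, \emph{From Anderson to zeta}, arXiv:1504.07363.

\end{thebibliography}

\end{document}
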